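\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Assumption}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Symmetry breaking in the large time behavior\\ of the signed porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary:} The porous medium equation conserves the integral of the
solution against every harmonic polynomial. On the line, the first of these
moments which does not vanish determines the large time behavior. We prove
that this fails in the plane. For large exponents $m$ there are at least
three compactly supported self-similar solutions with the same quadrupole
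moment. The symmetric one is unstable: arbitrarily small perturbations with
the same harmonic moments converge to one of the other two. The same holds
at order three for every $m\ge10$. For every $m>1$, the symmetric multipoles
of order $\ell\ge 2m/(m-1)$ are unstable.

{\bf Key words}: porous medium equation; sign-changing solutions; harmonic
moments; self-similar solutions; symmetry breaking; Newtonian potential.

{\bf 2020 AMS-classification}: 35K65; 35B40; 35C06; 35B35; 76S05.

\section{Introduction}

Let $m>1$ and $\varphi(u)=|u|^{m-1}u$. We study the Cauchy problem
\begin{equation}\label{PME}
\left\{\begin{array}{ccl}
\partial_t u&=&\Delta\varphi(u),\qquad x\in\R^2,\ t>0,\\
u(\cdot,0)&=&u_0,
\end{array}\right.
\end{equation}
under the following standing hypothesis.

\begin{Assumption}\label{A1}
The initial data are bounded, have compact support and have zero integral.
\end{Assumption}

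For every harmonic polynomial $h$, the {\it harmonic moment}
$\int h\,u(\cdot,t)\,dx$ does not depend on $t$. Let $\ell$ be the lowest
degree for which some harmonic moment is non-zero. Exactly one scaling of
\eqref{PME} preserves the moments of that degree, and it leads one to expect
\begin{equation}\label{SS}
u(x,t)\approx R^{-\ell-2}\,Q(x/R),\qquad
R=R(t)=(1+t/\beta)^{\beta},\qquad \frac1\beta=(\ell+2)(m-1)+2 .
\end{equation}
The question we address is whether the harmonic moments determine the
profile $Q$.

In the cases which are understood, they do. If the mass is not zero, the
solution approaches the Barenblatt solution with that mass; see \cite{FK}
for non-negative data and \cite{KV} for signed data. In one dimension,
\cite{KV} also proved that a solution with zero mass and non-zero first
moment approaches the dipole with that moment. This exhausts the harmonic
moments on the line. When both vanish, one finds self-similar solutions
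with anomalous exponents, see \cite{H,BHV}.

Much less is known for zero mass in several dimensions, where the
description of the large time behavior is an open problem. The dipole was
constructed in \cite{HV}; it is odd, and non-negative in a half-space. Its
analogues in plane sectors were studied by formal and numerical methods in
\cite{BKW}. Odd reflection of the solution in a sector of angle $\pi/\ell$
gives a {\it multipole} of order $\ell$, see Definition \ref{DMult}, and
this is the natural candidate for $Q$. We know of no earlier result
deciding whether a multipole of order $\ell\ge2$ attracts the non-symmetric
solutions which have the same harmonic moments.

The first case is the quadrupole, $\ell=2$. For the heat equation and zero
mass, $\int|x|^2u\,dx$ is one more conserved quantity, and the profile
depends continuously on it. For $m>1$ this conservation law is lost, so one
might expect the solution to forget that moment and to become symmetric. We
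show that for large $m$ the moment is amplified instead: it can be
arbitrarily small at time zero and still converge to a fixed non-zero limit.

Our main results are the following.
\begin{enumerate}
\item Let $\ell=2$ and $m$ be large, or $\ell=3$ and $m\ge10$. Next to
a multipole $Q$ there are two further self-similar profiles $V^\pm$ with
the same exponents and the same harmonic moments. Each of them attracts
data which are arbitrarily close to $Q$, see Theorem \ref{T2}. So the
question above has a negative answer.
\item For every $m>1$ and every $\ell\ge2m/(m-1)$, the multipoles of order
$\ell$ are unstable under perturbations which preserve all harmonic
moments, see Theorem \ref{T1}. This covers $m\ge3$, $\ell\ge3$ and $m=2$,
$\ell\ge4$.
\item Both statements come from a criterion which involves only the angular
average of $|y|^2/\varphi'(Q(y))$ on two circles, see Proposition
\ref{PCrit}.
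\end{enumerate}
We do not decide the case of the dipole, $\ell=1$, nor that of the
quadrupole for small $m$, and we treat only the plane.

We work with Newtonian potentials, which obey a comparison principle; this
device goes back to \cite{P}, see also \cite{BHV,KM}. In the variable
$\log|y|$, the linearized equation for the potential has a positive zero
order term. Near the origin its drift is too weak to carry perturbations
away. This allows us to construct a compactly supported subsolution, as is
done in \cite{AW} for reaction-diffusion equations below the spreading
speed. The difficulty is that the diffusivity $\varphi'(Q)$ vanishes on the
nodal lines, so that the coefficients are only integrable in the angle.

\section{Preliminaries}

\subsection{Basic notations and known results}

We set
$$b=\varphi^{-1},\qquad \gamma=\frac{2m}{m-1}>2,\qquad\text{so that}\quad
b'(p)=\frac1m|p|^{-2/\gamma}.$$
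$B_\rho$ is the disc of radius $\rho$ centered at the origin, $(r,\theta)$
are polar coordinates, and $q_\pm=\max(\pm q,0)$. We fix an integer
$\ell\ge2$ and write
$$\Sigma=\{0<\theta<\pi/\ell\},\qquad h=r^\ell\sin\ell\theta,\qquad
Dg=y\cdot\nabla g+\ell g .$$
We use the following classical facts, see \cite{V}, and also \cite{DB} for
the equicontinuity in (P3) and \cite{BC} for (P4).
\begin{enumerate}[(P1)]
\item Problem \eqref{PME} has a unique bounded weak solution in
$C([0,\infty);L^1)$. It is continuous for $t>0$, and $\|u(t)\|_\infty$ does
not increase. The solution map preserves order and is a contraction in
$L^1$. The same holds in $\Sigma$ with zero boundary values.
\item If $|u_0|\le M$ and $u_0$ is supported in $B_\rho$, then $u(t)$ is
supported in the disc of radius $\rho+C(M^{m-1}t)^{1/2}$.
\item For $t>0$, $\|u(t)\|_\infty$ is bounded in terms of $t$ and
$\|u_0\|_{m+1}$. A uniformly bounded family of solutions is equicontinuous
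for $t\ge t_0>0$.
\item Non-negative solutions in $\Sigma$ with zero boundary values satisfy
$\partial_tu\ge-u/((m-1)t)$ in the sense of distributions.
\end{enumerate}

\subsection{Rescaled solutions and their potentials}

With $R$ as in \eqref{SS}, we write $u(x,t)=R^{-\ell-2}U(y,\tau)$, where
$y=x/R$ and $\tau=\log R$. Then $U(0)=u_0$ and
\begin{equation}\label{EU}
\partial_\tau U=\Delta\varphi(U)+y\cdot\nabla U+(\ell+2)U .
\end{equation}
We call $U$ the {\it orbit} of $u_0$ and denote the semigroup by $T_\tau$.
The orbit is {\it bounded} if $\sup_\tau\|U(\tau)\|_\infty<\infty$. A
{\it profile} is a stationary orbit.

The {\it potential} of $u$ is $w=-\frac1{2\pi}\log|\cdot|*u$. It tends to
zero at infinity, since the mass is zero. The function
$\int_s^t\varphi(u)$ has compact support and its Laplacian is $u(t)-u(s)$,
so $\partial_tw=-\varphi(u)$. Hence the potential $W$ of $U$ is $C^1$ for
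$\tau>0$ and solves
\begin{equation}\label{EW}
-\Delta W=b(DW-\partial_\tau W).
\end{equation}
A {\it subsolution} of \eqref{EW} in $\Omega\times(0,T]$ is a $C^1$
function, continuous up to the boundary, which satisfies \eqref{EW} with
$\le$ in the sense of distributions for each $\tau$. Supersolutions are
defined with $\ge$.

\begin{lemma}\label{LComp}
Let $G_1$ be a subsolution and $G_2$ a supersolution in
$\Omega\times(0,T]$. Suppose that $G_1\le G_2$ on the parabolic boundary
and that $(G_1-G_2)_+\to0$ as $|y|\to\infty$, uniformly in $\tau$. Then
$G_1\le G_2$.
\end{lemma}

\begin{proof}
Otherwise $e^{-(\ell+1)\tau}(G_1-G_2)$ has a positive maximum at a point
$(y_0,\tau_0)\in\Omega\times(0,T]$. There $\nabla G_1=\nabla G_2$ and
$\partial_\tau(G_1-G_2)\ge(\ell+1)(G_1-G_2)$, so that
$(D-\partial_\tau)G_1<(D-\partial_\tau)G_2$. Since $b$ is continuous and
strictly increasing, $\Delta(G_1-G_2)(\cdot,\tau_0)$ exceeds a positive
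constant near $y_0$. This is impossible at a maximum.
\end{proof}

Adding $\varepsilon e^{\ell\tau}$ to a solution of \eqref{EW} gives a
solution. So the potentials of two orbits satisfy, for $\varepsilon\ge0$,
\begin{equation}\label{EStab}
W_1(0)\le W_2(0)+\varepsilon\quad\Longrightarrow\quad
W_1(\tau)\le W_2(\tau)+\varepsilon e^{\ell\tau}.
\end{equation}
The stationary equation $-\Delta g=b(Dg)$ is invariant under
\begin{equation}\label{EScal}
g\mapsto g_\lambda(y):=\lambda^{-\gamma}g(\lambda y),\qquad\lambda>0 .
\end{equation}

\begin{lemma}\label{LBound}
\begin{enumerate}[i)]
\item If $\limsup_{\tau\to\infty}\|U(\tau)\|_\infty<M$, then for large
$\tau$ the support of $U(\tau)$ lies in a disc which depends only on
$M,m,\ell$. Moreover $\{U(\tau),\ \tau\ge1\}$ is relatively compact for
uniform convergence.
\item $\|U(\tau+1)\|_\infty$ is bounded in terms of $m$, $\ell$ and
$\sup_{\tau\le s\le\tau+1}\|W(s)\|_{1+1/m}$.
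\end{enumerate}
\end{lemma}

\begin{proof}
i) Once $|U|\le M$, (P2) shows that one unit of the time $\tau$ changes the
radius $\rho$ of the support into at most $(\rho+C(M))/e$. Compactness
follows from (P3).

ii) We may take $\tau=0$. We use the original variables on $[0,t_1]$, where
$R(t_1)=e$. Let $\mathcal E=\int wu\,dx=\int|\nabla w|^2dx$. From
$\mathcal E(t)-\mathcal E(s)=\int(w(t)-w(s))(u(t)+u(s))\,dx$ we get
$\mathcal E'=-2\|u\|_{m+1}^{m+1}$. H\"older's inequality gives
$\mathcal E\le C\|u\|_{m+1}$, so $\mathcal E'\le-\mathcal E^{m+1}/C$. Thus
$\mathcal E(t_1/3)\le C$, whatever $\mathcal E(0)$ is. Consequently
$\|u(t)\|_{m+1}\le C$ for some $t\in(t_1/3,2t_1/3)$, and (P3) applies.
\end{proof}

\section{The multipoles}

\subsection{Definition and existence}

\begin{defi}\label{DMult}
A function is {\bf symmetric} if it is odd with respect to each of the
lines $\theta=j\pi/\ell$, $j\in\mathbb Z$. A {\bf multipole} of order
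$\ell$ is a non-zero symmetric profile which is non-negative in $\Sigma$.
\end{defi}

\begin{prop}
Multipoles exist for all $m>1$ and $\ell\ge2$.
\end{prop}

\begin{proof}
Let $u_0\ne0$ be symmetric and non-negative in $\Sigma$. By uniqueness $u$
is symmetric. It therefore solves the Dirichlet problem in $\Sigma$, where
$u\ge0$ and $w\ge0$. The harmonic moments of degree less than $\ell$ vanish
by symmetry, so $|w(x,0)|\le C|x|^{-\ell}$. By (P4), in $\Sigma$,
$$(m-1)\,t\,u^m(x,t)\le\int_t^\infty u^m(x,s)\,ds\le w(x,0)\le
C|x|^{-\ell}.$$
Let $\alpha=(\ell+2)\beta$ and $M=\|u(t)\|_\infty$. Since
$\alpha m=1+\ell\beta$, we have $u^m\le Ct^{-\alpha m}$ for
$|x|\ge t^\beta$. In $\Sigma\cap B_{t^\beta}$ we use
$-\Delta u^m\le M/((m-1)t)$ and the maximum principle. We obtain
$M^m\le Ct^{-\alpha m}+CMt^{2\beta-1}$, that is $M\le Ct^{-\alpha}$. So the
orbit is bounded.

By Lemma \ref{LBound}, its $\omega$-limit set $\mathcal A$ is compact and
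$T_\tau\mathcal A=\mathcal A$. Let $Q$ be the symmetric function which
equals $\sup_{U\in\mathcal A}U$ in $\Sigma$. It is continuous, has compact
support, and $\int hQ\ge\int hu_0>0$. Comparison gives $T_\tau Q\ge Q$ in
$\Sigma$. Since $\int h\,T_\tau Q=\int hQ$, we have $T_\tau Q=Q$.
\end{proof}

\subsection{Monotonicity along rays}

From now on $Q$ is a multipole, $f$ is its potential and $p=\varphi(Q)=Df$.
The function $f$ is symmetric, positive in $\Sigma$, and $O(|y|^{-\ell})$
at infinity. It is $C^2$, because $Df$, and hence $Q$, is H\"older
continuous.

The self-similar solution with profile $Q$ exists for all $t>-\beta$. So
(P4) holds for it with $t+\beta$ in place of $t$, which reads
$y\cdot\nabla Q\le\frac2{m-1}Q$ in $\Sigma$. We also have
$f(y)=\int_0^1p(sy)s^{\ell-1}ds$. It follows that, in $\Sigma$,
\begin{equation}\label{EMon}
r^{-\gamma}p\ \text{ and }\ r^{-\gamma}f\ \text{ are non-increasing in }r,
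\qquad 0\le p\le(\gamma+\ell)f,
\end{equation}
and, for $L>1$,
\begin{equation}\label{ERay}
L^\ell f(Ly)-f(y)=\int_1^Lp(sy)s^{\ell-1}ds\le L^{\gamma+\ell}p(y).
\end{equation}
We introduce
\begin{equation}\label{Ec}
c(r,\theta)=r^2b'(p)=\frac1m\big(r^{-\gamma}|p|\big)^{-2/\gamma}\in(0,\infty],
\qquad \bar c(r)=\frac1{2\pi}\int_0^{2\pi}c(r,\theta)\,d\theta .
\end{equation}
By \eqref{EMon}, $c$ is non-decreasing in $r$. Replacing $f$ by $f_\lambda$
replaces $c(r,\theta)$ by $c(\lambda r,\theta)$.

\section{A criterion for instability}

In the variable $\sigma=\log r$, the linearization of $-\Delta g=b(Dg)$ at
$f$ is $z_{\sigma\sigma}+z_{\theta\theta}+c\,(z_\sigma+\ell z)=0$. We show
that the nonlinear equation has a localized subsolution if $\bar c$ is
neither too large nor too small on a long interval.

\begin{prop}\label{PCrit}
There is a constant $\Lambda$, depending only on $\ell$, with the following
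property. Suppose that there are $0<r_1<r_2$ such that
\begin{equation}\label{ECrit}
\bar c(r_2)\le\ell-1,\qquad \bar c(r_1)\log^2(r_2/r_1)\ge\Lambda .
\end{equation}
Then there are a bounded open set $O$, a function $z\in C^1(\overline O)$
with $z<0$ on $\partial O$ and $\max z>0$, and $\delta_0,\mu>0$, such that
\begin{equation}\label{ESub}
-\Delta(f+\delta z)\le b\big(D(f+\delta z)\big)-\delta\mu
\quad\text{in }O,\qquad 0<\delta\le\delta_0 .
\end{equation}
\end{prop}

\begin{proof}
In this proof $C$ depends only on $\ell$.
\begin{enumerate}[1)]
\item {\it Difference quotients of $b$.} For $p\neq0$ and all $q$,
\begin{equation}\label{ESec}
|b(p+q)-b(p)|\le4m\,b'(p)|q| .
\end{equation}
For $|q|\le|p|/2$ this follows from the mean value theorem. Otherwise it
follows from $|b(p+q)-b(p)|\le2|q|^{1/m}$.

Let $I=\{\theta:\ c(r_2,\theta)>M\}$, and define
$$c_-=\tfrac34\,c(r_1,\cdot)1_{I^c},\qquad
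c_+=\tfrac32\,c(r_2,\cdot)1_{I^c}+4m\,c(r_2,\cdot)1_I .$$
Let $\kappa_\pm$ be their averages over the circle. Since $c(r_2,\cdot)$ is
integrable, we can fix $M$ so large that
$$\tfrac12\bar c(r_1)\le\kappa_-\le\kappa_+\le2(\ell-1).$$
For $r_1\le r\le r_2$ and $\theta\notin I$ we have $|p|\ge p_0$ for some
$p_0>0$. If $|q|\le p_0/4$, the difference quotient of $b$ at such a point
lies between $\frac45b'(p)$ and $\frac43b'(p)$. We use \eqref{ESec} for
$\theta\in I$, and the monotonicity of $c$ in $r$. This gives, a.e.\ in the
annulus,
\begin{equation}\label{EQuot}
r^2\big(b(p+q)-b(p)\big)\ge c_-q_+-c_+q_-,\qquad|q|\le p_0/4 .
\end{equation}

\item {\it Definition of $z$.} Let $\chi_\pm$ be the periodic functions
with mean zero such that $\chi_\pm''=c_\pm-\kappa_\pm$. They belong to
$W^{2,1}\subset C^1$, and $|\chi_\pm|\le C$. We fix a smooth function
$a_-:\R\to[0,\frac12]$ which equals $\frac12$ on $[-\frac12,\frac12]$ and
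vanishes outside $[-1,1]$. We set $a_+(\xi)=\xi^2/(4(\ell-1))$.

Let $N$ be a large number, depending only on $\ell$. Let
$\sigma=\log(r/\sqrt{r_1r_2})$ and
$$\xi(\sigma)=-\sqrt{\kappa_-}\,\tan\big(\sqrt{\kappa_-}\,\sigma/N\big),
\qquad\text{so that}\quad \xi'=-\frac{\kappa_-+\xi^2}N .$$
We work on the interval around $\sigma=0$ on which $|\xi|\le8\ell+2$. Its
length is less than $\pi N/\sqrt{\kappa_-}$. If $\Lambda=2\pi^2N^2$, the
corresponding annulus is contained in $\{r_1<r<r_2\}$. On it we set
$$\Phi=\frac N2\log\frac{\kappa_-+(8\ell+1)^2}{\kappa_-+\xi^2},\qquad
S=\Phi-a_-(\xi)\chi_-+a_+(\xi)\chi_+,\qquad z=e^S-1 .$$
We have $S\ge N/C-C$ where $|\xi|\le8\ell$, and $S\le C-N/C$ where
$|\xi|=8\ell+2$. For large $N$, therefore, $\max z>0$ and
$O:=\{z>-\frac12\}$ is relatively compact in the open annulus.

\item {\it The Laplacian of $z$.} Since $\Phi'=\xi$ and
$\xi''=-2\xi\xi'/N$, we have $|S_\sigma-\xi|+|S_{\sigma\sigma}|\le C|\xi'|$.
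Dropping the term $S_\theta^2$, we obtain
$$e^{-S}r^2\Delta z\ge\xi^2+a_-\kappa_--a_+\kappa_+
-\frac CN(\kappa_-+\xi^2)-a_-c_-+a_+c_+ .$$
Here $a_+\kappa_+\le\xi^2/2$. Moreover
$\xi^2/2+a_-\kappa_-\ge(\kappa_-+\xi^2)/C$, because $\kappa_-\le2\ell$. For
large $N$ it follows that
\begin{equation}\label{ELap}
-e^{-S}r^2\Delta z\le a_-c_--a_+c_+-\kappa_-/C .
\end{equation}

\item {\it The first order term.} Let $q=e^{-S}Dz=S_\sigma+\ell(1-e^{-S})$.
We claim that $q_+\ge a_-$ and $q_-\le a_+$ in $O$.

Where $|\xi|\le8\ell$, we have $q\ge\xi+\ell-\frac12$ for large $N$. So
$q\ge\frac12$ on the support of $a_-$, and
$q_-\le(|\xi|-(\ell-1))_+\le a_+$. Where $|\xi|\ge8\ell$, we have $a_-=0$.
Since $e^{-S}<2$ in $O$, we also have $q_-\le|\xi|+\ell+1\le2|\xi|\le a_+$
there. This proves the claim.

Together with \eqref{ELap} it gives, for some $\mu>0$,
$$-\Delta z\le r^{-2}\big(c_-(Dz)_+-c_+(Dz)_-\big)-\mu\quad\text{in }O .$$
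We choose $\delta_0$ with $\delta_0|Dz|\le p_0/4$. Then \eqref{ESub}
follows from \eqref{EQuot} and $-\Delta f=b(p)$. \qedhere
\end{enumerate}
\end{proof}

\section{The multipoles near the origin}

This section verifies the criterion.

\begin{prop}\label{POrig}
For each $\ell\ge2$ there is $\eta_\ell\in(0,1)$ such that
\eqref{ECrit} holds for some $r_1<r_2$ whenever $\gamma\le\ell+\eta_\ell$.
\end{prop}

We suppose $\gamma\le\ell+1$ throughout the section, and the constants
$C,C_0$ depend only on $\ell$. With the notation \eqref{EScal}, let
$K(\lambda)=\max_{\overline B_1}|f_\lambda|$. This function is continuous
and non-increasing by \eqref{EMon}, and it tends to zero as
$\lambda\to\infty$. We set $K_*=K(0+)\in(0,\infty]$.

\begin{lemma}\label{LLoc}
Suppose that $K=K(\lambda)\ge1$, $0<k\le\gamma$ and
$\ell-k\ge6K^{-2/\gamma}$. Then
$$C^{-1}K\,r^\ell\sin\ell\theta\le f_\lambda\le CK\,r^k\sin\ell\theta
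\qquad\text{in }\Sigma\cap B_{1/2}.$$
\end{lemma}

\begin{proof}
We write $g=f_\lambda$. By \eqref{EMon},
$0\le-\Delta g\le(\gamma+\ell)g^{1/m}$ in $\Sigma$. Hence
$|\nabla g|\le CK$ in $B_{3/4}$.

{\it Lower bound.} By \eqref{EMon} there is $y_0\in\Sigma$ with
$|y_0|\le\frac12$ and $g(y_0)\ge2^{-\gamma}K$. So $g\ge K/C$ on a disc of
radius $1/C$ around $y_0$, and this disc lies in $\Sigma$. Let $G$ be the
Green function of $\Sigma\cap B_1$ with pole $y_0$. As $g$ is
superharmonic, $g\ge C^{-1}K\min(G,1)$. The conformal map $y\mapsto y^\ell$
onto a half-disc shows that $G\ge h/C$ in $\Sigma\cap B_{1/2}$.

{\it Upper bound.} Let $s=\sin\ell\theta$,
$a=(\ell^2-k^2)/(4\ell^2)$ and $\psi=r^k(s-as^2)$. In $\Sigma$ we have
$\frac34r^ks\le\psi\le r^ks$ and
$$-\Delta\psi=r^{k-2}\big[(\ell^2-k^2)s+a\big(2\ell^2-(4\ell^2-k^2)s^2\big)\big]
\ge\tfrac12(\ell^2-k^2)r^{k-2}.$$
By the gradient bound, there is $A=CK\ge K$ such that $g\le A\psi$ on the
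boundary of $\Sigma\cap B_{1/2}$. We have
$\frac12(\ell^2-k^2)A^{2/\gamma}\ge3\ell>\gamma+\ell$. Since $k\le\gamma$,
we also have $r^{k-2}\ge r^{k/m}$ for $r\le1$. Therefore
$-\Delta(A\psi)>(\gamma+\ell)(A\psi)^{1/m}$.

Let $\nu=1-1/m$. The function $v=g^\nu$ satisfies
$$-\Delta v\le\nu(\gamma+\ell)+\frac{1-\nu}\nu\,\frac{|\nabla v|^2}v ,$$
and $(A\psi)^\nu$ satisfies the strict opposite inequality. Hence
$g^\nu-(A\psi)^\nu$ has no positive interior maximum, and $g\le A\psi$.
\end{proof}

\subsection{The case $\gamma<\ell$}

In this case $K_*$ is finite. Indeed, if it were not, Lemma \ref{LLoc}
would apply with $k=\gamma$ for some $\lambda$. It would give
$f=O(r^\gamma)$ at the origin, which means $K_*<\infty$. So the next lemma
proves Proposition \ref{POrig} for $\gamma<\ell$.

\begin{lemma}\label{LFin}
If $K_*<\infty$, then $0<\lim_{r\to0}\bar c(r)\le\ell-\gamma$. In
particular $\gamma<\ell$, and \eqref{ECrit} holds for some $r_1<r_2$.
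\end{lemma}

\begin{proof}
\begin{enumerate}[1)]
\item As $\lambda\to0$, $f_\lambda$ increases in $\Sigma$, and both
$f_\lambda$ and $\Delta f_\lambda$ are locally bounded. So $f_\lambda$
converges in $C^1_{\rm loc}(\R^2)$ to a symmetric function
$r^\gamma\Theta(\theta)$, where $\Theta>0$ on $(0,\pi/\ell)$ and
\begin{equation}\label{ETheta}
\Theta''+\gamma^2\Theta+b\big((\gamma+\ell)\Theta\big)=0 .
\end{equation}
On this interval $\Theta$ is strictly concave. By conservation of energy it
is even about $\pi/(2\ell)$. As $r\to0$, $c(r,\cdot)$ decreases to
$c_0:=b'((\gamma+\ell)\Theta)$.

\item Since the convergence is $C^1$, the quotient
$f_\lambda/\sin\ell\theta$ converges uniformly on the circles $r=1$ and
$r=2$. Moreover $\Theta/\sin\ell\theta$ has a positive lower bound. By
\eqref{ERay} with $L=2$, so has $Df_\lambda/\sin\ell\theta$ on $r=1$, for
small $\lambda$. As $2/\gamma<1$, this gives $\bar c(\lambda)<\infty$. By
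dominated convergence, $\bar c(r)$ tends to the average $\bar c_0>0$ of
$c_0$.

\item On $J=(-\frac\pi{2\ell},\frac\pi{2\ell})$ the function $v=\Theta'$ is
positive, and it has simple zeros at the end points. By \eqref{ETheta},
$v\in W^{2,1}(J)$ and $-v''=(\gamma^2+(\gamma+\ell)c_0)v$. We multiply by
$\phi^2/v$, where $\phi=\cos\ell\theta$, and integrate by parts:
$$\int_J\big(\gamma^2+(\gamma+\ell)c_0\big)\phi^2
=\int_J\Big(2\phi\phi'\frac{v'}v-\phi^2\frac{v'^2}{v^2}\Big)
\le\int_J\phi'^2=\ell^2\int_J\phi^2 .$$
On $J$, both $c_0$ and $\phi^2$ are decreasing functions of $|\theta|$, and
$J$ is a period of $c_0$. Chebyshev's inequality gives
$\int_Jc_0\phi^2\ge\bar c_0\int_J\phi^2$. Thus $\bar c_0\le\ell-\gamma$.

Since $\ell-\gamma<\ell-1$, we obtain \eqref{ECrit} by choosing first $r_2$
and then $r_1$ small. \qedhere
\end{enumerate}
\end{proof}

\subsection{The case $\gamma\ge\ell$}

This case contains the quadrupole, since $\gamma\downarrow2$ as
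$m\to\infty$. All estimates must therefore be uniform in $m$.

\begin{proof}[Proof (of Proposition \ref{POrig} for $\gamma\ge\ell$)]
Let $\eta$ be small, depending only on $\ell$, and let
$\ell\le\gamma\le\ell+\eta$. By Lemma \ref{LFin}, $K_*=\infty$. Since
\eqref{ECrit} is invariant under scaling, we may suppose that $K=K(1)$
satisfies $K^{-2/\gamma}=\eta$. Let $r_1=e^{-1/\eta}$. Lemma \ref{LLoc}
with $k=\ell-6\eta$ gives $C_0\ge1$ such that
$$C_0^{-1}Kh\le f\le C_0Kh\qquad\text{in }\Sigma\cap\{r_1\le r\le\tfrac12\}.$$
We define $L$ by $L^{2\ell}=C_0(C_0+1)$ and set $r_2=1/(2L)$. For small
$\eta$ we have $\log(r_2/r_1)\ge1/(2\eta)$. By \eqref{ERay} and
\eqref{EMon},
$$|p|\ge L^{-\gamma-\ell}K|h|\quad\text{on }r=r_2,\qquad
|p|\le(\gamma+\ell)C_0K|h|\quad\text{on }r=r_1 .$$
From $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$ we get, for every $m>1$,
$$\frac2\pi\le\frac1{2\pi}\int_0^{2\pi}\frac1m|\sin\ell\theta|^{-1+1/m}
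d\theta\le1 .$$
Inserting these bounds in \eqref{Ec} gives
$$\bar c(r_2)\le C\eta,\qquad
\bar c(r_1)\ge C^{-1}\eta\,r_1^{2(\gamma-\ell)/\gamma}\ge\frac{\eta}{eC}.$$
So $\bar c(r_1)\log^2(r_2/r_1)\ge1/(4eC\eta)$, and \eqref{ECrit} holds if
$\eta=\eta_\ell$ is small enough.
\end{proof}

\section{Instability and symmetry breaking}

We suppose from now on that $2m/(m-1)\le\ell+\eta_\ell$. We take
$O,z,\delta_0$ from Proposition \ref{PCrit} and extend $z_+$ by zero outside
$O$. Let $E$ be the compact set $\{z\ge0\}\subset O$ and
$$\mathcal Z=\{\zeta\in C_c^\infty(\R^2):\ \zeta\ge0,\ \zeta>0\text{ on }E\}.$$
For $\zeta\in\mathcal Z$, we denote by $U^\zeta$ the orbit of
$Q-\Delta\zeta$ and by $W^\zeta$ its potential, so that
$W^\zeta(0)=f+\zeta$. The datum $Q-\Delta\zeta$ has the same harmonic
moments as $Q$. The set $\mathcal Z$ is a cone, so it contains arbitrarily
small functions.

\begin{theo}\label{T1}
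Let $\ell\ge2$, $m>1$ and $2m/(m-1)\le\ell+\eta_\ell$. Let $Q$ be a
multipole of order $\ell$. There is $\varepsilon_0>0$ such that
$$\limsup_{\tau\to\infty}\|U^\zeta(\tau)-Q\|_\infty\ge\varepsilon_0
\qquad\text{for every }\zeta\in\mathcal Z .$$
\end{theo}

\begin{theo}\label{T2}
Suppose that $\ell=2$ and $m\ge m_0:=\max(10,1+2/\eta_2)$, or that $\ell=3$
and $m\ge10$. Let $Q$ be a multipole of order $\ell$. There is a
continuous, compactly supported profile $V^+$ with the following
properties.
\begin{enumerate}
\item The profiles $Q$, $V^+$ and $V^-(y_1,y_2):=-V^+(y_1,-y_2)$ are
distinct and have the same harmonic moments.
\item There is $\zeta\in\mathcal Z$ such that, for every
$\varepsilon\in(0,1]$, the solution of \eqref{PME} with
$u_0=Q-\varepsilon\Delta\zeta$ satisfies
$$\lim_{t\to\infty}\ \sup_{y\in\R^2}
\big|R(t)^{\ell+2}u(R(t)y,t)-V^+(y)\big|=0 .$$
For the datum $-u_0(x_1,-x_2)$ the limit is $V^-$.
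\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item The proof shows that the potential $f^+$ of $V^+$ satisfies
$f^+\ge f$, with equality outside a compact set. For $\ell=2$ we have
$\int|x|^2u\,dx=-4\int(W-f)\,dy$. In item 2.\ this moment starts from
$-4\varepsilon\int\zeta$. It converges to $-4\int(f^+-f)<0$, which does not
depend on $\varepsilon$.
\item For large $\ell$ we expect that the perturbation in Theorem \ref{T1}
simply decays more slowly than the multipole, as it does for the heat
equation. In Theorem \ref{T2} the rate of decay is unchanged, and only the
profile is different.
\end{enumerate}
\end{rem}

Both theorems rely on the next lemma. Let $\mathcal G$ be the set of
potentials $g$ of profiles such that $g\ge f$ in $\R^2$ and $g>f$ on $E$.
We use the monotone and sweeping methods, see e.g.\ \cite{S}.

\begin{lemma}\label{LMin}
Suppose that $U^\zeta$ is bounded for some $\zeta\in\mathcal Z$. Then
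$\mathcal G$ has a smallest element $f^+$. It satisfies
$f^+\ge f+\delta_0z_+$, and $f^+=f$ outside a compact set. Moreover
$\liminf_{\tau\to\infty}W^\zeta(\tau)\ge f^+$ for every such $\zeta$.
\end{lemma}

\begin{proof}
\begin{enumerate}[1)]
\item Let $g$ be the potential of a profile, with $g\ge f+\delta z_+$ for
some $\delta\in(0,\delta_0]$. We claim that $g>f+\delta z$ on $E$.
Otherwise $f+\delta z-g$ attains its maximum $0$ at a point $y_0\in E$.
There $Dg=D(f+\delta z)$. By \eqref{ESub} and continuity,
$\Delta(f+\delta z-g)\ge\delta\mu/2$ near $y_0$, which is impossible.

As $E$ is compact, $\delta$ can then be increased, up to $\delta_0$. So
$g\in\mathcal G$ and $g\ge f+\delta_0z_+$. This applies in particular to
every $g\in\mathcal G$.

\item We choose $\delta\le\delta_0$ such that $\delta z<\zeta$ on $E$. We
take $\zeta_n\in\mathcal Z$ with
$\delta z_+\le\zeta_n\le\min(\zeta,\delta z_++1/n)$, and write
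$U_n=U^{\zeta_n}$, $W_n=W^{\zeta_n}$. By \eqref{EStab},
$f\le W_n\le W^\zeta$. We apply Lemma \ref{LComp} in $O$ to the subsolution
$f+\delta z$, which is smaller than $f$ on $\partial O$. This gives
\begin{equation}\label{ESand}
f+\delta z_+\le W_n(\tau)\le W^\zeta(\tau),\qquad\tau\ge0 .
\end{equation}
In particular $W_n(s)\ge W_n(0)-1/n$ for $s\ge0$. By \eqref{EStab},
\begin{equation}\label{EAlm}
W_n(\tau+s)\ge W_n(\tau)-e^{\ell\tau}/n .
\end{equation}

\item By Lemma \ref{LBound} i), one disc $B_\rho$ contains the supports of
$\zeta$, of $Q$ and of all the $U^\zeta(\tau)$. Since
$\partial_tw=-\varphi(u)$ in the original variables, $W^\zeta(\tau)=f$
outside $B_\rho$. Moreover $W^\zeta$ is bounded. By \eqref{ESand}, all the
$U_n(\tau)$ are supported in $\overline B_\rho$, and the $W_n(\tau)$ are
bounded in $L^{1+1/m}$. By Lemma \ref{LBound} ii) and (P3), the family
$\{U_n(\tau):\ n\ge1,\ \tau\ge2\}$ is relatively compact for uniform
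convergence.

\item Along a subsequence, $U_n(2)$ converges. Let $\hat U$ be the orbit of
the limit and $\hat W$ its potential. By \eqref{EStab},
$\hat W(\tau)=\lim_nW_n(\tau+2)$. This orbit is relatively compact, and
$\hat W$ is non-decreasing in $\tau$ by \eqref{EAlm}. Hence $\hat U(\tau)$
converges uniformly, and its limit is a profile. Let $f^+$ be the potential
of that profile.

By \eqref{ESand}, $f^+\ge f+\delta z_+$, $f^+=f$ outside $B_\rho$, and
$\liminf W^\zeta(\tau)\ge f^+$. By step 1), $f^+\in\mathcal G$ and
$f^+\ge f+\delta_0z_+$.

\item If $g\in\mathcal G$, step 1) gives $W_n(0)\le g+1/n$. By
\eqref{EStab}, $\hat W\le g$, and so $f^+\le g$. Thus $f^+$ is the smallest
element of $\mathcal G$. In particular it does not depend on $\zeta$.
\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof (of Theorem \ref{T1})]
Suppose that the upper limit equals $\varepsilon<1$. By Lemma \ref{LBound}
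i), for large $\tau$ the function $U^\zeta(\tau)-Q$ is supported in a disc
which does not depend on $\zeta$. It has zero mass, so
$\limsup\|W^\zeta(\tau)-f\|_\infty\le C\varepsilon$, with $C$ independent
of $\zeta$. Lemma \ref{LMin} now gives $C\varepsilon\ge\delta_0\max z$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{T2})]
In both cases $\gamma\le\ell+\eta_\ell$. Let $F$ be the function of
Proposition \ref{PRad} in the Appendix, and let $\zeta\in\mathcal Z$. For
small $\lambda$ we have $f+\zeta\le F_\lambda$. By Lemma \ref{LComp},
$f\le W^\zeta(\tau)\le F_\lambda$ for all $\tau$. Both bounds belong to
$L^{1+1/m}$, so $U^\zeta$ is bounded by Lemma \ref{LBound} ii). Hence Lemma
\ref{LMin} applies, and we set $V^+=-\Delta f^+$.

Since $f^+-f$ has compact support, $V^+$ and $Q$ have the same harmonic
moments. The map $g\mapsto-g(y_1,-y_2)$ preserves \eqref{EW}, fixes $f$ and
reverses order. So $V^-$ is a profile with the same moments too, and its
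potential $f^-$ satisfies $f^-\le f\le f^+$. As $f^+\neq f$, the three
profiles are distinct.

Finally $f^+-f$ is non-negative, and positive in a neighborhood of $E$. So
there is $\zeta\in\mathcal Z$ with $\zeta\le f^+-f$. For
$\varepsilon\in(0,1]$, \eqref{EStab} gives
$W^{\varepsilon\zeta}(\tau)\le f^+$. By Lemma \ref{LMin},
$W^{\varepsilon\zeta}(\tau)\to f^+$ pointwise. The orbit is relatively
compact, so $U^{\varepsilon\zeta}(\tau)\to V^+$ uniformly. The statement
about $V^-$ follows by reflection.
\end{proof}

\appendix
\section{A radial barrier}

\begin{prop}\label{PRad}
Let $\ell\in\{2,3\}$ and $m\ge10$. There is a radial solution
$F\in C^2(\R^2)$ of $-\Delta F=b(DF)$ such that
$C^{-1}(1+r)^{-\ell}\le F\le C(1+r)^{-\ell}$.
\end{prop}

\begin{proof}
We solve the radial equation with $F(0)=1$, $F'(0)=0$, and continue the
solution as long as $F>0$. Let
$$X=-rF'/F,\qquad Y=r^2F^{-1+1/m},\qquad Z=Y/X .$$
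With a dot for the derivative in $\sigma=\log r$, we have
\begin{equation}\label{EXZ}
\dot X=X^2+Y\,b(\ell-X),\qquad \dot Z/Z=2-X/m-Z\,b(\ell-X).
\end{equation}
As $\sigma\to-\infty$, $X\downarrow0$ and $Z\to2/b(\ell)>5/3$. While
$X\le\ell$ we have $\dot X\ge X^2$. So $X$ stays positive, crosses $\ell$,
and remains above $\ell$ afterwards. In steps 1) and 2) we argue up to the
first time at which $X=18$, if there is one.
\begin{enumerate}[1)]
\item {\it We have $Z\ge5/3$.} If $X\le\ell$, concavity gives
$b(\ell-X)\le1+(2-X)/m$. For $1\le Z<5/3$ it follows that
$\dot Z/Z\ge2-Z(1+2/m)>0$. If $\ell\le X\le18$, then $\dot Z>0$ directly by
\eqref{EXZ}.

\item {\it We have $H:=0.85\,ZX^{-3/2}>0.24$.} For $X\le3.2$ this follows
from step 1). For $X\ge3.2$ we have $b(X-\ell)\ge0.2^{1/10}>0.85$. As long
as $H\ge0.24$, \eqref{EXZ} then gives
$$\dot H/H=2-\frac Xm-\frac32X+\frac52Z\,b(X-\ell)\ge2-1.6X+0.6X^{3/2}.$$
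The right-hand side is smallest at $X=(16/9)^2$, where it exceeds $0.3$. So
$H$ cannot decrease to $0.24$.

\item If $X$ reached $18$, we would have
$Z\,b(X-\ell)>0.24\cdot18^{3/2}>18$ at that time, and so $\dot X<0$. This is
impossible. Thus $0<X<18$ throughout, and $F$ is positive and decreasing on
$[0,\infty)$.

\item The derivative of $\log(r^\ell F)$ in $\sigma$ is $\ell-X$. For large
$\sigma$ we have $X>\ell$ and $Y\ge e^{2\sigma}$, so that
$$0<\frac{X-\ell}{18}\le b(X-\ell)=\frac{X^2-\dot X}Y\le
e^{-2\sigma}(18^2-\dot X).$$
Since $X$ is bounded, an integration by parts shows that the right-hand
side is integrable at $+\infty$. Hence $r^\ell F$ has a finite positive
limit. \qedhere
\end{enumerate}
\end{proof}

\end{document}
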